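# Maximum-Area Rectangles in a Polygon in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of computing a rectangle of maximum area and arbitrary orientation inside a polygon with $n$ vertices, possibly with holes. The best previous algorithm takes $O(n^3\log n)$ time, and no subcubic bound was known even for convex polygons. We give a deterministic algorithm that takes $n^{2+o(1)}$ time and $O(n^2)$ space. We also show that the exponent 2 cannot be lowered, even for star-shaped polygons, unless four-term arithmetic progressions among $n$ integers can be detected in truly subquadratic time.

## 1 Introduction

Fitting a large figure of a given shape into a container is a basic optimization task in computational geometry. For axis-parallel rectangles it is well understood. Alt et al. [5] solved it in $O(\log n)$ time for a convex $n$-gon. For a box with $n$ point obstacles, Chazelle et al. [10] gave a near-linear algorithm, which Aggarwal and Suri [1] improved to $O(n\log^2 n)$ time. Daniels et al. [13] obtained the same bound for polygons with holes.

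The known algorithms are much slower when the orientation is free. Cabello et al. [8] gave an $O(n^3)$-time algorithm for convex polygons. Chaudhuri et al. [9] and Mukhopadhyay and Rao [18] gave $O(n^3)$-time algorithms for point obstacles. For squares among points, Bae and Yoon [7] reached $O(n^2\log n)$ time.

For general polygons, possibly with holes, Choi, Lee and Ahn [12] gave an algorithm using $O(n^3\log n)$ time and $O(kn^2)$ space, where $k$ is the number of reflex vertices. It inspects all combinatorially distinct candidates, and even a convex polygon can have $\Omega(n^3)$ of them [8]. We know of no later improvement to any of these cubic bounds.

### 1.1 Our results

We solve the problem in near-quadratic time, without enumerating the candidates. Extend a rectangle beyond each of its sides to get four *arms*. If every arm contains a point of a small net, these four points split the plane into four fixed sectors, each of which constrains only one corner. Otherwise the rectangle lies in one of a few regions with few vertices, and we recurse. With fixed sectors, the constraints are four staircases that change only $O(n)$ times under rotation. We classify the largest rectangles into three types relative to these staircases, and we find each type by planar searching.

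The four-staircase view comes from the axis-parallel algorithms [1, 10]. Rotating staircases were studied by Bae et al. [6] and by Choi et al. [12], whose terms *tip*, *step* and *hinge* we adapt. Classification by contacts goes back to [13, 12]. Piercing by crossings of segments is familiar from weak $\varepsilon$-nets [4].

**Theorem 1.** *A largest rectangle in a polygon with $n$ vertices, possibly with holes, can be computed deterministically in $n^2\cdot2^{O(\sqrt{\log n\log\log n})}$ time and $O(n^2)$ space.*

We assume no general position, and holes may be segments or points. Hence Theorem 1 also improves the cubic bounds for convex polygons and for point obstacles in a box.

**Theorem 2.** *Given four sets of at most $n$ integers, we can construct in $O(n\log n)$ time a star-shaped polygon with $O(n)$ vertices and a number $\tau$ with the following property. The polygon contains a rectangle of area at least $\tau$ if and only if some progression $a,a+d,a+2d,a+3d$ has its terms in the four sets, in a prescribed order.*

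By random colouring, an $O(n^{2-\varepsilon})$-time algorithm for our problem would therefore detect nontrivial four-term progressions among $n$ integers in truly subquadratic time. We know of no such algorithm; see [20] for a recent discussion. Dudek et al. [14] proposed progressions as a source of hardness, and Fischer [15] applied them to geometric problems after the 3SUM hypothesis was refuted [3]. Their hypothesis concerns subsets of $\{1,\dots,n\}$ and has also been refuted [2]. Theorem 2 allows integers of any size.

## 2 Preliminary

A *domain* of size $n$ consists of a set $E$ of $n$ closed segments and a union $\Omega$ of bounded open faces of $E$. The segments may be single points, and they meet only in common endpoints, called *vertices*. We also write $E$ for their union. A rectangle is *free* if its interior lies in $\Omega$. A largest free rectangle exists by compactness.

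Let $u_i=u_i(\theta)$ be the unit vector at angle $\theta+(i-1)\pi/2$, with indices taken modulo 4. A rectangle of orientation $\theta$ has the form
$$R=\{p: p\cdot u_i\le x_i,\ i=1,\dots,4\}.$$
Its side $i$ has normal $u_i$, its corners are $c_i=x_iu_i+x_{i+1}u_{i+1}$, and its area is $(x_1+x_3)(x_2+x_4)$. For fixed points $p$ and $q$, the point $s(\theta)=(q\cdot u_i)u_i+(p\cdot u_{i+1})u_{i+1}$ moves on the circle with diameter $pq$, and
$$s''=-2\big((s-p)+(s-q)\big).\tag{1}$$

We call a set, function or test *elementary* if it is semialgebraic of constant description complexity, with $\theta$ represented by $\tan(\theta/2)$. We use a real RAM that finds roots of constant-degree polynomials, so operations on elementary objects take constant time. The lower envelope of $m$ elementary partial functions has $O(m\log m)$ pieces and can be built by divide and conquer [19]. The notation $\tilde O$ hides polylogarithmic factors.

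### 2.1 Rectangles with few contacts

A *contact* of a free rectangle is a point of $E$ on its boundary.

**Lemma 3.** *Suppose a free rectangle $R$ has at most three contacts, and no corner of $R$ is a vertex. Then $R$ is not a largest free rectangle.*

*Proof.* Suppose it is. Then every closed side has a contact. A contact inside a side is a vertex whose segments leave strictly to the outside. A contact at a corner lies inside a segment whose line meets $R$ only there. Hence every rectangle near $R$ is free, provided it keeps the former points on its sides and the latter corners on their segments.

Write $u=u_1$ and $v=u_2$, so that $u'=v$ and $v'=-u$, and let $w,h$ be the width and height. Let $V(\theta)$ be the maximum area at orientation $\theta$ subject to the contact equations. In each case below the maximizer is unique, continuous in $\theta$, and the only local maximizer. So $V$ must have a local maximum at the orientation of $R$. We show that it does not.

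*Three corner contacts.* Let $c_4,c_1,c_2$ lie on lines with normals $n_4,n_1,n_2$. The vector $n_1$ is parallel to neither $n_2$ nor $n_4$. Substituting $c_2=c_1-wu$ and $c_4=c_1-hv$ and eliminating $c_1$ leaves the single equation
$$\lambda(n_2\cdot u)\,w+\mu(n_4\cdot v)\,h=\text{const},\qquad \lambda\mu\ne0.$$
If the two coefficients have opposite signs, $w$ and $h$ can both increase. Otherwise $V=\text{const}/|(n_2\cdot u)(n_4\cdot v)|$, and $\log V$ is strictly convex.

*Two adjacent corner contacts.* The third contact $p$ lies on the opposite side. The two contact lines bound a wedge, and $V$ is half the area of the triangle cut from it by the line through $p$. Let $p=(a,b)$ in coordinates along the rays of the wedge. The intercepts of the line are $a(1+t)$ and $b(1+1/t)$, where $t>0$ is monotone in $\theta$. So $V$ is proportional to $2+t+1/t$, which has no local maximum.

*One corner contact, or two opposite ones.* Up to symmetry, $c_3$ lies on a contact line $\ell$, and sides 3 and 4 have no other contact. The remaining contacts will determine $c_1(\theta)$. Let $\nu$ be the inward unit normal of $\ell$, let $\alpha=\nu\cdot u>0$ and $\beta=\nu\cdot v>0$, and let $d(\theta)$ be the distance from $c_1$ to $\ell$. Since $\alpha w+\beta h=d$, we have $V=d^2/(4\alpha\beta)$, attained when $\alpha w=\beta h=d/2$. At a critical point of $V$,
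$$d'=\frac{d(\beta^2-\alpha^2)}{2\alpha\beta}=w\Big(\beta-\frac{\alpha^2}{\beta}\Big),\qquad
(\log V)''=\frac{2d''}{d}+2+\frac1{2\alpha^2\beta^2}\ge\frac{2d''}d+4 .$$
It suffices to show that $d''>-2d$.

Suppose sides 2 and 1 have interior contacts $p$ and $q$. Then $c_1-p=\xi u$ and $c_1-q=\zeta v$ with $\xi<w$ and $\zeta<h$. By (1), $d''=-2(\alpha\xi+\beta\zeta)>-2d$.

Otherwise $c_1$ lies on a contact line with outward normal $n_1$. Let $p$ be the third contact, which by symmetry lies on side 2. If there is none, fix any interior point $p$ of side 2 and keep it on that side. Write $c_1=p+\xi u$ with $0<\xi<w$, and put $k=(n_1\cdot v)/(n_1\cdot u)>0$. Then $\xi'=-k\xi$ and $k'=-1-k^2$, which gives $c_1'=\xi(v-ku)$ and $c_1''=-2kc_1'$. Thus $d'=\xi(\beta-k\alpha)$ and $d''=-2kd'$. If $d'\le0$, then $d''\ge0$. If $d'>0$, the two expressions for $d'$ and the inequality $\xi<w$ give $k<\alpha/\beta$. Then $d''>-2\alpha w=-d$. ∎

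### 2.2 Crosses

The interior of $R$ is defined by four strict inequalities. Dropping the $i$th gives an open half-strip, and the $i$th *arm* of $R$ is this half-strip minus the interior of $R$.

A *cross* is a quadruple of points $z_1,\dots,z_4$ in counterclockwise order such that $z_1z_3$ and $z_2z_4$ cross at a point $o\in\Omega$. A rectangle *fits* the cross if its $i$th arm contains $z_i$ for all $i$. Any four points, one from each arm of a free rectangle, form a cross. In that case $o$ is interior to the rectangle, and the ray $oz_i$ leaves it through the interior of side $i$.

Given a cross, take $o$ as the origin. Let $E_i$ consist of the points $z_i,z_{i+1}$ and the segments of $E$ clipped to the closed sector between the rays $oz_i$ and $oz_{i+1}$. Define
$$Q_i(s)=\{p:\ p\cdot u_i<s\cdot u_i,\ \ p\cdot u_{i+1}<s\cdot u_{i+1}\},\qquad F_i(\theta)=\{s: Q_i(s)\cap E_i=\emptyset\}.$$
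A rectangle is *feasible* if $x_i\ge0$ and $c_i\in F_i(\theta)$ for all $i$. Limits of feasible rectangles are feasible.

**Lemma 4.** *Every feasible rectangle is free. Every free rectangle that fits the cross is feasible.*

*Proof.* A feasible rectangle contains $o\in\Omega$. Its interior lies in every $Q_i(c_i)$, so it avoids $E$. Conversely, suppose $R$ is free and fits the cross. A ray from $o$ in the $i$th sector leaves $R$ through side $i$ or side $i+1$, and it leaves $Q_i(c_i)$ at the same point. So $Q_i(c_i)$ meets the sector only in the interior of $R$. ∎

### 2.3 Red–blue tests

**Lemma 5.** *Consider $m$ elementary planar sets, each red or blue, with the blue sets pairwise disjoint. Suppose that either*

- *(a) the red sets are pairwise disjoint, or*
- *(b) every blue set contains the downward ray from each of its points.*

*Then we can find a red set and a blue set that meet, if there are any, in $\tilde O(m)$ time with $\tilde O(1)$ rounds of independent elementary tests.*

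*Proof.* For (a) we use a hereditary segment tree [11]. Split each set into $O(1)$ cylindrical parts. Each part lies over one abscissa or over an open interval, and it is the graph of a continuous function or the band between two, possibly infinite, such functions. Store the parts in a segment tree by their projections. At each node, sort the stored parts of each colour vertically.

Two parts can meet only if one is stored at some node and the other is stored at or below that node. Clipped to the slab of the node, the second part is connected. So it meets, lies above, or lies below any part stored at the node, and binary search finds an intersection. Each part takes part in $O(\log m)$ searches, and all sorting and searching can be done in parallel.

For (b), keep over each abscissa only one red set whose vertical section has the least infimum, preferring one that attains it. This does not change the answer. It is an envelope computation with $O(\log m)$ levels of merging, and it leaves $\tilde O(m)$ disjoint red sets. Now apply (a). ∎

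In our applications the sets depend on a target area $A$. There is a threshold $A^*$ such that some red set meets a blue set when $A<A^*$, and none does when $A>A^*$. If such a predicate can be evaluated in time $T$ with $D$ rounds of elementary tests, parametric search [17] finds $A^*$ in $O(DT\log T)$ time. Here this is $\tilde O(m)$. A pair that meets for $A$ just below $A^*$ will describe an elementary set of feasible rectangles whose areas have supremum $A^*$. We return a largest rectangle in its closure.

## 3 Staircases of a cross

Throughout Sections 3–5 the cross is fixed.

### 3.1 Steps and their lifetimes

Fix $i$, use coordinates $(x,y)$ in the frame $(u_i,u_{i+1})$, and drop the index from $Q_i$ and $F_i$. The set $F(\theta)$ is closed under decreasing either coordinate. Its boundary $S_i(\theta)$, the *staircase*, is a monotone chain that starts with a vertical ray and ends with a horizontal ray.

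A *tip* is a vertex of $E_i$ that lies in $F(\theta)$. The directions from a vertex $p$ to the rest of $E_i$ miss at most four maximal arcs of length at least $\pi/2$. So $p$ is a tip on at most four closed intervals of orientations. The tip $p$ is *regular* if $\theta$ is interior to such an interval and no segment at $p$ is parallel to an axis. In that case the boundary of $Q(p)$ meets $E_i$ only in $p$, since a small rotation would move any other such point into $Q(p)$.

A *regular pair* $(p,q)$ consists of two regular tips, in this order along the staircase, with no tip between them. It satisfies $p_x<q_x$ and $p_y>q_y$.

**Lemma 6.** *Between a regular pair $(p,q)$, the staircase consists of a horizontal piece starting at $p$, an oblique piece inside one segment, and a vertical piece ending at $q$, some of which may be missing. For $s$ interior to the first, second or third piece, the closure of $Q(s)$ meets $E_i$ only in $p$, $s$ or $q$, respectively.*

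*Proof.* Let $s$ lie strictly between $p$ and $q$ on the staircase. The boundary of $Q(s)$ meets $E_i$, since otherwise $s$ would be interior to $F$. A vertex on its horizontal ray is a tip preceding $s$, so by regularity it can only be $p$. Any point of $E_i$ on that ray other than $p$ and $s$ would lie inside a horizontal segment. The left end of that segment would be $p$, contradicting regularity. The vertical ray is symmetric.

Hence $s$ lies directly to the right of $p$, directly above $q$, or on $E_i$. The points of only the last kind form a connected subset of $E_i$ without vertices, so they lie in one segment. ∎

The *hinge* of the pair is $h=(q_x,p_y)$. The oblique piece is missing exactly when $h\in F$. We call $\theta$ *critical* for the pair if $h\in F\cap E_i$.

Near a noncritical orientation, the segment carrying the oblique piece stays the same, or the piece stays missing. Indeed, an interior point of an oblique piece remains in $F$ under small rotations, by Lemma 6. If instead $h\in F\setminus E_i$, then the closure of $Q(h)$ meets $E_i$ only in $p$ and $q$. The segments at these points leave strictly outwards, so the hinge remains in $F$.

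**Lemma 7.** *Over a full rotation there are $O(n)$ maximal intervals on which a pair is regular, and $O(n)$ critical orientations, both counted over all pairs. They can be computed in $O(n^2\log n)$ time.*

*Proof.* An interval of $(p,q)$ ends only when $p$, $q$, or a vertex between them is a nonregular tip. There are $O(n)$ occurrences of a nonregular tip, and each ends $O(1)$ intervals.

To count critical orientations, restrict $\theta$ to a range of length $\pi/4$. For every critical occurrence draw the segment $ph$. It meets $E_i$ only in $p$ and $h$, and $h$ is interior to a segment $e$. Segments drawn at the same orientation are disjoint. Suppose $p_1h_1$ and $p_2h_2$ are drawn at $\theta_1<\theta_2$ and share a point $s$. If $s\ne p_2$, then $p_2\in Q(s)$ at orientation $\theta_1$, contradicting $s\in F(\theta_1)$. So $s=p_2=p_1$. Therefore the pairs $(p,e)$ form a planar graph, and there are $O(n)$ of them.

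All drawn segments that end on $e$ arrive from the same side. List their tips in order along $e$. The list has no subsequence $a,b,a,b$ with $a\ne b$, since the drawn segments do not cross. So if it has $j$ distinct entries, it changes at most $2j-2$ times. The same holds for the tips $q$. A fixed triple $(p,q,e)$ occurs at most twice, because the hinge lies on a circle. Summing over $e$ gives $O(n)$ occurrences.

The tip intervals take $O(n\log n)$ time per vertex. We get the regular pairs by sorting the tips at and between the $O(n)$ orientations with a nonregular tip. For each pair, every segment meets $Q(h)$ during $O(1)$ intervals and contains $h$ at most twice. So one more sort per pair gives the critical orientations. ∎

Cut the intervals of each pair at three kinds of orientations: its critical orientations, the multiples of $\pi/4$, and those at which an end of a piece lies on an axis through $o$. The last happens $O(1)$ times between consecutive critical orientations. Each resulting open interval is the *lifetime* of a *step*, namely the moving chain from $p$ to $q$. There are $O(n)$ steps. If a step has an oblique piece, its segment is the first one hit on the way from $(p_x,q_y)$ to $h$, and we find it in $O(n)$ time.

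The *breakpoints* of a step are the ends of its pieces and its crossings with the axes. From now on, a *piece* is an open segment between consecutive breakpoints. It is *positive* if it lies in the open positive quadrant, which does not depend on $\theta$. Pieces and breakpoints are elementary and move continuously during the lifetime.

An *event* is an end of a lifetime, a multiple of $\pi/4$, or an orientation with a nonregular tip, in any of the four staircases. The $O(n)$ events cut the circle into open *gaps*. In a gap, the live steps make up the whole staircase except for its two rays.

The *cell* of a step $(p,q)$ is the set of pairs $(\theta,s)$ with $\theta$ in its lifetime, $s\in F(\theta)$, and $p_x<s_x\le q_x$. For each gap we add two cells for the remaining left and right parts of $F(\theta)$. These $O(n)$ cells are elementary and disjoint, and they cover $F(\theta)$ whenever $\theta$ is not an event. Each consists of entire vertical sections of $F(\theta)$. Exchanging the coordinates gives the *transposed* cells.

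### 3.2 Classification of largest rectangles

We distinguish three types of feasible rectangles.

- Type A. The orientation is an event.
- Type B. The orientation is not an event, and some corner $c_i$ is a breakpoint of $S_i$.
- Type C. The orientation is not an event, and every corner $c_i$ lies in a positive piece of $S_i$.

**Lemma 8.** *A largest free rectangle that fits the cross is of type A, B or C.*

*Proof.* It is feasible, and all $x_i$ are positive. Suppose it is of neither type A nor type B. The corner $c_i$ is not on a ray of $S_i$, because $z_{i+1}\cdot u_i<x_i$ and $z_i\cdot u_{i+1}<x_{i+1}$. If $c_i$ is interior to $F_i$, then $E_i$ contributes no contact. If $c_i$ lies in a piece, then by Lemma 6 $E_i$ contributes at most one contact, and $c_i$ is not a vertex. By Lemma 3, all four corners must lie in pieces. ∎

We run each procedure below for all four cyclic shifts of the indices. All rectangles considered have $x_1,\dots,x_4\ge0$.

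## 4 Computing a largest rectangle of types A and B

### 4.1 Type A

Fix an event $\theta$. Each $F_i(\theta)$ is the region below the running minimum of the lower envelope of $E_i$. It has $O(n)$ edges and can be built in $O(n\log n)$ time.

A largest feasible rectangle of this orientation has a corner on its staircase, say $c_1\in S_1$. The condition $c_2\in F_2$ bounds $x_3$ from above by a piecewise linear function of $x_2$. Likewise, $c_4\in F_4$ bounds $x_4$ by a function of $x_1$. Since $S_1$ is monotone, we can cut it into $O(n)$ straight parts on which both bounds are linear or infinite.

For each part, take the rectangles of area greater than $A$ that have $c_1$ on this part and obey both bounds. Their pairs $(x_3,x_4)$ form a red set. The blue sets are the vertical trapezoids of $F_3(\theta)$. A red set meets a blue set exactly when a feasible rectangle with $c_1\in S_1$ has area greater than $A$. Lemma 5(b) and parametric search take $\tilde O(n)$ time per event.

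### 4.2 Type B

Fix a breakpoint $\gamma(\theta)$ of a step of $S_1$, and consider the rectangles with $c_1=\gamma(\theta)$. Now $x_1$ and $x_2$ are functions of $\theta$. So $\theta$ determines the cell of $F_2$ that can contain $c_2$, and the transposed cell of $F_4$ that can contain $c_4$. Each cell is selected during $O(1)$ intervals. By sorting, we get $O(n)$ disjoint intervals on each of which both cells are fixed.

For each such interval, take the rectangles of area greater than $A$ with $c_2$ and $c_4$ in these cells. Their pairs $(\theta,x_3)$ form a red set. For each cell of $F_3$, take the rectangles of area greater than $A$ with $c_3$ in that cell. Their pairs $(\theta,x_3)$ form a blue set. Sets of the same colour are disjoint.

A feasible rectangle of type B with $c_1=\gamma(\theta)$ and area greater than $A$ gives a point that is both red and blue. Conversely, such a point comes from two rectangles that differ only in $x_4$, and the smaller of them is feasible. Lemma 5(a) and parametric search take $\tilde O(n)$ time per breakpoint. As there are $O(n)$ events and breakpoints, we obtain the following.

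**Lemma 9.** *In $\tilde O(n^2)$ time we can compute a feasible rectangle whose area $A_0$ is at least that of every rectangle of type A or B.*

If there is no such rectangle, we set $A_0=0$.

## 5 Computing a largest rectangle of type C

We first identify three of the four steps that carry the corners, and then search for the fourth.

**Lemma 10.** *For each $i$, let $\pi_i$ be a positive piece of a step of $S_i$. Let $J$ be an open interval inside the four lifetimes. Let $Z$ be a connected component of the set of rectangles with $\theta\in J$ and $c_i\in\pi_i$ for all $i$. Then the closure of $Z$ contains a rectangle whose orientation is an end of $J$, or which has some $c_i$ at an end of $\pi_i$.*

*Proof.* The set $Z$ is bounded. If the claim fails, $Z$ is compact, and we take a member with maximum $\theta$. The four incidences are linear equations in $x_1,\dots,x_4$ whose coefficients are continuous in $\theta$. If the system is nonsingular, we can increase $\theta$ within $Z$. If it is singular, we move along a line of solutions until a corner reaches an end of its piece. Both are contradictions. ∎

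### 5.1 Listed triples

Let $\sigma_{i-1}$ and $\sigma_{i+1}$ be live steps of $S_{i-1}$ and $S_{i+1}$. Their *box* is a product of two intervals in the frame $(u_i,u_{i+1})$. The first consists of the nonnegative $u_i$-coordinates of points of $\sigma_{i-1}$, and the second of the nonnegative $u_{i+1}$-coordinates of points of $\sigma_{i+1}$. If $c_{i-1}\in\sigma_{i-1}$ and $c_{i+1}\in\sigma_{i+1}$, then $c_i$ lies in the box.

A triple of steps $(\sigma_{i-1},\sigma_i,\sigma_{i+1})$ is *listed* if one of the following holds while all three are alive.

1. At some orientation, a breakpoint of $\sigma_i$ lies in the box.
2. In some gap, $\sigma_i$ meets the box at all orientations sufficiently close to one end of the gap.

**Lemma 11.** *There are $O(n^2)$ listed triples, and they can be found in $O(n^2\log n)$ time. For every rectangle of type C, the steps of some three consecutive corners form a listed triple.*

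*Proof.* At any orientation, a given coordinate value occurs on at most two live steps of a staircase.

For rule 1, fix a breakpoint of $S_i$. Each step of $S_{i-1}$ contains its $u_i$-coordinate during $O(1)$ intervals of orientations, and similarly for $S_{i+1}$ and its $u_{i+1}$-coordinate. We get two families of $O(n)$ intervals, each covering any orientation at most twice. They have $O(n)$ intersecting pairs, which we find by sorting.

For rule 2, fix an end of a gap and evaluate all tests infinitesimally close to it. Each step of $S_{i-1}$, $S_i$ or $S_{i+1}$ selects a subchain of the monotone chain $S_i$. Each of the three families covers any point at most twice. So $O(n)$ triples have a common point, and sorting finds them.

For the last claim, apply Lemma 10 to the component of the rectangle, with $J$ the gap containing its orientation. If the orientations in $Z$ approach an end of $J$, rule 2 applies. Otherwise rule 1 applies. ∎

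Let $R^*$ be a largest feasible rectangle, and suppose it is of type C with area greater than $A_0$. Let $\theta^*$ be its orientation and $\Gamma$ the gap containing $\theta^*$. Let $c_i\in\pi_i\subset\sigma_i$. We may assume that $(\sigma_4,\sigma_1,\sigma_2)$ is listed.

### 5.2 When the opposite triple is listed

Suppose that $(\sigma_2,\sigma_3,\sigma_4)$ is also listed. Group the listed triples by their two outer steps. For a pair $(\sigma_2,\sigma_4)$, let $L_1$ and $L_3$ be the sets of middle steps from $S_1$ and from $S_3$. Try all $O(1)$ choices of positive pieces $\pi_2\subset\sigma_2$ and $\pi_4\subset\sigma_4$.

Consider the rectangles of area exactly $A$ with $c_2\in\pi_2$ and $c_4\in\pi_4$. Given $\theta$ and the position of $c_2$, the area is a nonconstant polynomial of degree at most two in the position of $c_4$. So these rectangles map injectively into two copies of the plane, one for each root. Each positive piece of a step in $L_1$ defines a red set, consisting of the rectangles with $c_1$ on that piece. The steps in $L_3$ define blue sets through $c_3$ in the same way. Sets of one colour are disjoint, and a rectangle of both colours is feasible. So Lemma 5(a) applies.

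It remains to check that the answer is monotone for $A>A_0$. Take a rectangle of both colours, and apply Lemma 10 to its component $Z$, with $J$ the common lifetime. The closure of $Z$ contains a rectangle of type A or B. As $Z$ is connected, it attains every area strictly between $A_0$ and $A$.

Thus parametric search takes $\tilde O(|L_1|+|L_3|)$ time per pair, and $\tilde O(n^2)$ time in total. It returns a rectangle as large as $R^*$.

### 5.3 When the opposite triple is not listed

Let $B(\theta)$ be the box of $\sigma_2$ and $\sigma_4$ in the frame $(u_3,u_4)$. Let $b^-(\theta)$ and $b^+(\theta)$ be its corners with the smallest and the largest coordinates. The next lemma shows that $b^+$ reveals the missing step.

**Lemma 12.** *Suppose $(\sigma_2,\sigma_3,\sigma_4)$ is not listed. Then there is a closed interval $I\subset\Gamma$ containing $\theta^*$ such that $b^+(\theta)\in F_3(\theta)$ for some $\theta\in I$. For every such $\theta$, the point $b^+(\theta)$ lies in $\pi_3$.*

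*Proof.* Let $I$ be the component containing $\theta^*$ of the set of $\theta\in\Gamma$ at which $\pi_3$ meets $B$. Since rule 1 fails, the ends of $\pi_3$ never lie in $B$, so $I$ is closed in $\Gamma$. Since rule 2 fails, $I$ is compact.

Let $\ell$ be the line of $\pi_3$. On $I$ we have $\ell\cap B\subset\pi_3$, because this segment meets $\pi_3$ and avoids its ends. By continuity the inclusion also holds slightly outside $I$, so there $\ell$ misses $B$.

Write $\ell$ as $g=0$, where $g$ is affine and nondecreasing in both coordinates. On $I$ we have $g(b^-)\le0\le g(b^+)$. Slightly outside $I$ we have $g(b^-)>0$ or $g(b^+)<0$. We claim that $g(b^-)>0$ cannot occur in $\Gamma$ on both sides of $I$.

We have $b^-=(y\cdot u_3)u_3+(z\cdot u_4)u_4$ for points $y,z$ that are fixed throughout $\Gamma$. Here $y$ is either $o$ or the tip of $\sigma_2$ with the larger $u_2$-coordinate, so $y\cdot u_2\ge0$. Likewise $z\cdot u_1\ge0$. As $b^-$ has nonnegative coordinates, $b^--y$ is a nonnegative multiple of $u_4$, and $b^--z$ is a nonnegative multiple of $u_3$. If $\pi_3$ is oblique, then $g$ is a fixed function on the plane, and (1) shows that $g(b^-)$ is concave in $\theta$. Otherwise $g(b^-)$ equals $(y-t)\cdot u_3$ or $(z-t)\cdot u_4$ for a tip $t$. Such a function vanishes identically or has at most one zero in $\Gamma$, at which it changes sign. The claim follows in both cases.

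Hence $g(b^+)<0$ just outside one end of $I$. At that end $g(b^+)=0$, so $b^+\in\pi_3\subset F_3$.

Finally, suppose $\theta\in I$ and $b^+\in F_3$, and take $s\in\pi_3\cap B$. The segment $sb^+$ lies in $F_3$, and near $s$ the set $F_3$ is given by $g\le0$. So $g(b^+)\le0$, which forces $b^+\in\ell\cap B\subset\pi_3$. ∎

The corner $b^+$ also has the form $(y\cdot u_3)u_3+(z\cdot u_4)u_4$, now with $y$ a tip of $\sigma_2$ and $z$ a tip of $\sigma_4$. Let $G(y,z)$ be the closure of the set of orientations at which this point lies in a cell of $F_3$. The point lies in $F_3(\theta)$ for all $\theta\in G(y,z)$. The converse holds when $\theta$ is not an event.

**Lemma 13.** *Fix $y$. After $\tilde O(n)$ preprocessing, given $z$, an orientation $\theta_0$ and a direction of rotation, we can find the first orientation of $G(y,z)$ from $\theta_0$ in $O(\log^2n)$ time.*

*Proof.* The cells of $F_3$ give $O(n)$ disjoint intervals $T$ of orientations. On each, the condition reads $z\cdot u_4\le\varphi_T(\theta)$ for an elementary, possibly infinite, function $\varphi_T$. The points $z$ that violate the condition throughout $T$ form a convex elementary set $K_T$.

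Build a balanced tree over the intervals, and store at each node the intersection of the sets $K_T$ below it. This intersection is the region between two envelopes, with the included boundary parts marked. It has near-linear size and supports membership tests in $O(\log n)$ time. A search visiting $O(\log n)$ nodes finds the first interval after $\theta_0$ with $z\notin K_T$. We treat that interval, and the one containing $\theta_0$, directly. ∎

For each listed triple $(\sigma_4,\sigma_1,\sigma_2)$, let $X$ be the closure of the set of rectangles with $c_4,c_1,c_2$ on these steps. Let $f(\theta)$ be the largest area in $X$ at orientation $\theta$, or $-\infty$ if there is none. The function $f$ is elementary and upper semicontinuous. Choose $O(1)$ orientations, including the ends of the common lifetime, between which $f$ is continuous and monotone.

From each chosen orientation we query in both directions for the corner $b^+$. For each answer $\theta_1$ we record the following rectangles, when they exist.

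- A largest member of $X$ with orientation $\theta_1$. It is feasible because $b^+\in F_3$ dominates its corner $c_3$.
- If $b^+(\theta_1)$ lies in a piece of a live step $\sigma$ of $S_3$, a largest rectangle in the closure of the set of rectangles with corners on $\sigma_1,\sigma_2,\sigma,\sigma_4$. The interval $T$ containing $\theta_1$ identifies $\sigma$.

We check that this finds the area of $R^*$. Moving from $\theta^*$ in a direction in which $f$ does not decrease, we reach a chosen orientation $\theta_0$ with $f\ge f(\theta^*)$ all the way. By Lemma 12, $I$ meets $G(y,z)$. So one of the queries from $\theta_0$ returns an orientation $\theta_1$ that lies between $\theta_0$ and $\theta^*$, or in $I$. In the first case, the first recorded rectangle is as large as $R^*$. In the second case $\sigma=\sigma_3$, and the second one is.

We group the $O(n^2)$ queries by $y$ and keep one tree at a time. Together with Lemmas 4, 8 and 9, this proves the following.

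**Lemma 14.** *Given a cross, in $\tilde O(n^2)$ time and $O(n^2)$ space we either return a free rectangle or return nothing. If some largest free rectangle fits the cross, we return a largest free rectangle.*

## 6 Computing a largest rectangle in a polygon with holes

It remains to find a suitable cross. A *range* is an intersection of at most three sets, each a union of two open half-planes. Take a disk containing $E$. Take also a concentric regular octagon so large that every open quadrant with apex in the disk, in any orientation, contains one of its vertices.

**Lemma 15.** *Let $N$ be a set of $r$ points, consisting of the vertices of the octagon and some vertices of $E$. In $r^{O(1)}$ time we can compute $O(r^2\log r)$ ranges that are disjoint from $N$, each star-shaped about a point of the convex hull of $N$. If a free rectangle has an arm disjoint from $N$, then its interior lies in one of these ranges.*

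*Proof.* In a suitable frame $\theta$, the arm and the interior of the rectangle form a half-strip $\{x<x_0,\ y_0<y<y_1\}$ disjoint from $N$.

Suppose first that the full strip contains a point of $N$, and let $z$ be a leftmost one. Among the points of $N$ strictly to the left of $z$, let $a$ be a lowest one above $z$ and $b$ a highest one below $z$. The octagon guarantees that both exist. Then
$$H=\{x<z_x,\ b_y<y<a_y\}$$
contains the half-strip and avoids $N$. If the full strip avoids $N$, we instead widen it to a strip $H=\{b_y<y<a_y\}$ that avoids $N$, with $a,b\in N$.

For fixed $z$, cut the circle of orientations at the multiples of $\pi/2$ and wherever another point of $N$ shares a coordinate with $z$. Cut it also wherever $a$ or $b$ changes. These points are given by envelopes of $O(r)$ elementary partial functions. So we obtain $O(r\log r)$ classes $J$, each an open interval or a single orientation. For full strips we do the same with $b$ fixed and $a$ a lowest point strictly above it. We keep the classes in which $H$ is defined and avoids $N$.

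For each class, replace every half-plane defining $H$ by its union over $\theta\in J$. This union equals the union of the half-planes at the two ends of $J$. The intersection $W$ of these unions is therefore a range, and it contains $H$ for all $\theta\in J$.

The range $W$ avoids $N$. A point of $N$ that lies to the left of $z$ for one $\theta\in J$ does so for all of them. Such a point always satisfies $y\ge a_y$ or $y\le b_y$, and by continuity it is always the same inequality. So it lies outside one of the unions. For full strips this argument applies to every point of $N$.

Finally, the centroid of $a,b,z$, or the midpoint of $ab$ for full strips, lies in all the half-planes for $\theta\in J$. So $W$ is star-shaped about it. ∎

Fix a parameter $\rho\ge12$, and consider a domain of size $m$. Ranges have constant VC-dimension. So in $m\rho^{O(1)}$ time we can deterministically choose $O(\rho\log\rho)$ of the $2m$ segment endpoints such that every range avoiding them contains at most $2m/\rho$ endpoints, counted with multiplicity [16]. Adding the octagon gives the set $N$.

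We apply Lemma 14 to every cross formed by points of $N$. We also search each range $W$ of Lemma 15, as described next. A largest free rectangle either fits one of these crosses or has its interior in one of these ranges, so the best rectangle found is optimal.

Clip $W$ to an open square containing $N$ and $E$. A component of the intersection of a segment with $W$ is *short* if it contains an endpoint of the segment, and is a *chord* otherwise. There are at most $2m/\rho$ short components. The chords cut $W$ into $O(m)$ *rooms*.

Each room has $O(1)$ edges. Indeed, $W$ is simply connected, so each chord bounding a room cuts off a part of $W$ from that room, and these parts are disjoint. Each part has an extreme point off the line of its chord, and there it contains a whole angle of $W$. Since $W$ has $O(1)$ angles, the room is bounded by $O(1)$ chords.

For a room $C$ with $s$ short components, $\Omega\cap C$ is thus a domain of size at most $2s+c$, for a constant $c$. A plane sweep constructs all these domains in $O(m\log m)$ time. If $s\le c$, the free rectangles form an elementary set, and we solve the problem in constant time. Otherwise we recurse. The recursive calls for one range have total size at most $6m/\rho$.

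There are $O(\rho^2\log^3\rho)$ ranges. So the sum of the squared sizes grows by a factor of $O(\log^3\rho)$ from one level of the recursion to the next. There are $O(\log n/\log\rho)$ levels, and the work at a domain of size $m$ is $\rho^{O(1)}\tilde O(m^2)$. The total time is
$$\tilde O(n^2)\cdot\rho^{O(1)}\cdot(\log\rho)^{O(\log n/\log\rho)}.$$
We choose $\log\rho=\Theta(\sqrt{\log n\log\log n})$. Processing the crosses and ranges one at a time uses $O(n^2)$ space. This proves Theorem 1.

## 7 A reduction from arithmetic progressions

Let the four sets be nonempty subsets $A_1,\dots,A_4$ of $\{1,\dots,U\}$. We index them so that we seek $a_i\in A_i$ with $a_1,a_3,a_2,a_4$ in progression. Put $\delta=c/U^2$ and $\eta=\delta U$, where $c>0$ is a small constant chosen last.

Let $R_0=[-1,1]\times[-\frac{\sqrt3}2,\frac{\sqrt3}2]$. Near its $i$th corner we use coordinates $(X,Y)$, the outward horizontal and vertical displacements from that corner. Put $k_1=k_4=1/\sqrt3$ and $k_2=k_3=\sqrt3$. For $a\in A_i$, let $T_{i,a}$ be the point $(X,Y)=(\delta k_ia,-\delta a)$. Let $M_i$ lie at distance $3\eta$ directly outside the midpoint of side $i$.

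The polygon $P$ is the union of the convex quadrilaterals $K_{i,a}$ spanned by the origin, $M_i$, $T_{i,a}$ and $M_{i+1}$. It is star-shaped. In the $i$th quadrant, $K_{i,a}$ is described by upper bounds on the angles at $M_i$ and $M_{i+1}$, so the union is a staircase in these two angles. Hence $P$ has $O(n)$ vertices and can be built by sorting.

Consider a rectangle whose orientation $\theta$ is $O(\eta)$ and whose parameters $x_i$ differ from those of $R_0$ by $y_i=O(\eta)$. Up to errors of $O(\eta^2)$, its corners are as follows.

| $i$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $X_i$ | $y_1-\frac{\sqrt3}2\theta$ | $y_3+\frac{\sqrt3}2\theta$ | $y_3-\frac{\sqrt3}2\theta$ | $y_1+\frac{\sqrt3}2\theta$ |
| $Y_i$ | $y_2+\theta$ | $y_2-\theta$ | $y_4+\theta$ | $y_4-\theta$ |

Its area is $2\sqrt3+\sqrt3(y_1+y_3)+2(y_2+y_4)+O(\eta^2)$, which equals
$$2\sqrt3+\frac{\sqrt3}2\sum_i(X_i+k_iY_i)+O(\eta^2).\tag{2}$$
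The two edges of $K_{i,a}$ at $T_{i,a}$ make angles $O(\eta)$ with the axes. So, up to errors of $O(\eta^2)$, the corner $c_i$ lies in $K_{i,a}$ exactly when
$$X_i\le\delta k_ia\quad\text{and}\quad Y_i\le-\delta a.\tag{3}$$

Suppose $(a_1,a_3,a_2,a_4)=(a,a+d,a+2d,a+3d)$. Take
$$\theta=\delta d,\qquad y_1=\frac{\delta(a_1+a_4)}{2\sqrt3},\qquad y_3=3y_1,\qquad y_2=-\delta a_3,\qquad y_4=-\delta a_2 .$$
The entries of the table then satisfy (3) with equality. After moving every side inwards by $O(\eta^2)$, each corner $c_i$ lies in $K_{i,a_i}$. Each side crosses its axis between the origin and $M_i$. By convexity of the quadrilaterals, the rectangle lies in $P$. By (2), its area is at least $\tau=2\sqrt3-C\eta^2$ for an absolute constant $C$.

Conversely, let a $w\times h$ rectangle in $P$ have area at least $\tau$ and orientation $|\theta|\le\pi/4$. Its axis-parallel bounding box has area at least $wh(1+|\sin2\theta|)$, and lies in $R_0$ enlarged by $3\eta$ on each side. So $\theta=O(\eta)$, and then all $y_i=O(\eta)$.

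Each corner $c_i$ lies in some $K_{i,a_i}$. By (2), all eight inequalities (3) are tight up to $O(\eta^2)$. Comparing $Y_1-Y_2$, $Y_3-Y_4$ and $X_2-X_3$ with the table gives
$$\delta(a_2-a_1)=2\theta,\qquad\delta(a_4-a_3)=2\theta,\qquad\delta(a_2-a_3)=\theta,$$
each up to $O(\eta^2)=O(c\delta)$. For small $c$, integrality forces $a_2-a_1=a_4-a_3=2(a_2-a_3)$. So $a_1,a_3,a_2,a_4$ is a progression. This proves Theorem 2.

## 8 Discussion

We have shown that a largest rectangle in a polygon with holes can be found in $n^{2+o(1)}$ time, although the number of combinatorially distinct candidates can be cubic. The optimality of the exponent is only conditional, as it rests on the hardness of four-term progressions among $n$ arbitrary integers. Our algorithm returns one largest rectangle, and we have not addressed reporting all of them, which the algorithm of [12] can do.

The superpolylogarithmic factor comes only from the recursion in Section 6, and it would be interesting to remove it. The reduction in Section 7 uses reflex vertices, so a much faster algorithm for convex polygons remains possible.
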